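\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\ty}[1]{\langle #1\rangle}
\newcolumntype{T}[1]{>{\ttfamily\raggedright\arraybackslash}p{#1}}

\begin{document}

\title[Mutually touching cylinders]{Mutually touching cylinders: at most seven, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eight congruent infinite circular cylinders in $\R^3$ cannot touch pairwise. Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer proved this with a computer search. We give a proof that needs no computer.
\end{abstract}

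\maketitle

\section{Introduction}

Two infinite circular cylinders of radius $r$ in $\R^3$ \emph{touch} when the distance between their axes is $2r$.

\begin{theorem}\label{thm:seven}
The largest family of pairwise touching congruent cylinders has seven members.
\end{theorem}

The problem is due to Littlewood \cite{Lit68}. Boz\'oki, Lee, and R\'onyai \cite{BLR15} proved that seven pairwise touching congruent cylinders exist. The upper bounds $24$, $18$, $10$, and $9$ were obtained in turn by Bezdek \cite{Bez05}, Koizumi \cite{Koi25}, Dillon, Koizumi, and Luo \cite{DKL25}, and H\"ofer \cite{Hof26}. Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS} proved Theorem~\ref{thm:seven}. They derive four conditions on the signs of pairs and triples of axes, and a program of about five hundred lines shows that none of the $2^{84}$ sign patterns on eight axes meets them all. As far as we know, the best bound proved without a computer was H\"ofer's. The paper \cite{KLMRS} also contains a separate bound for unequal radii, which we do not consider.

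We prove the upper bound seven by hand. Three cylinders form a \emph{ring} around a fourth if they enclose it when seen along its axis. Every ring has a sign. The new geometric fact is that this sign depends on the three cylinders only, and not on the one they enclose (Lemma~\ref{lem:ring}). It replaces both equal-radius obstructions of \cite{KLMRS}.

Then we look along one of eight axes. The other seven cylinders touch ours at seven points of a circle. Up to the order of these points and their antipodes, there are only eight arrangements that contain a ring. We list the sign patterns that four points can carry, and use the lists to exclude the eight arrangements one after another.

The use of signs of triples together with signs of pairs comes from \cite{KLMRS}. So do the second identity of Lemma~\ref{lem:id} and Lemma~\ref{lem:cycle}, which are forms of \cite[Lemmas~3.3(a) and~3.5]{KLMRS}. Signs of pairs and rings appear in the work of Pikhitsa and Pikhitsa \cite{PP17}. Orienting all axes by their signs with one fixed axis is a device of \cite{Koi25,DKL25}. The blocks of Section~\ref{sec:cases} are those of planar Gale diagrams \cite[Chapter~6]{Gru}. The only result that we use without proof is the existence theorem of \cite{BLR15}.

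\section{Lines and normals}

We scale the cylinders so that their axes have pairwise distance one. The first lemma is a weak form of \cite[Lemma~1]{Hof26}.

\begin{lemma}\label{lem:general}
Among six or more lines at pairwise distance one, any three have linearly independent directions.
\end{lemma}

\begin{proof}
Suppose that two of the lines are parallel, and project along them. They become points $A,B$ at distance one. At most three lines of the family have this direction. Any other line projects to a line at distance one from both $A$ and $B$, and so to a parallel of $AB$. Hence the other lines lie in two parallel planes at distance two. They must all lie in the same plane, so there are at most two of them. This leaves at most five lines.

So no two lines are parallel. If three directions were perpendicular to one unit vector, the heights of the three lines along that vector would be real numbers with pairwise differences $\pm1$. This is impossible.
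\end{proof}

For the rest of the paper, suppose that eight lines $\ell_i=\vec p_i+\R\vec u_i$ have pairwise distance one. We refer to a line by its index. Put
$$N_{ij}=(\vec p_i-\vec p_j)\cdot(\vec u_i\times\vec u_j),\qquad \sigma_{ij}=\sgn N_{ij},\qquad \vec n_{ij}=\frac{\vec u_i\times\vec u_j}{N_{ij}} .$$
Then $N_{ij}=N_{ji}$, and $|N_{ij}|=\|\vec u_i\times\vec u_j\|$ by the distance formula for skew lines. Hence
\begin{equation}\label{eq:n}
\|\vec n_{ij}\|=1,\qquad \vec n_{ji}=-\vec n_{ij},\qquad (\vec p_i-\vec p_j)\cdot\vec n_{ij}=1 .
\end{equation}
For fixed $i$ the \emph{normals} $\vec n_{ij}$ are perpendicular to $\vec u_i$. No two of them are parallel, by Lemma~\ref{lem:general}. They do not depend on the orientations of the lines.

\section{Signs and rings}

Write $[ijk]$ for the determinant of $\vec u_i,\vec u_j,\vec u_k$. By Cramer's rule, the directions of four lines $i,j,k,l$ satisfy a linear relation with the nonzero coefficients
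\begin{equation}\label{eq:cramer}
(\lambda_i,\lambda_j,\lambda_k,\lambda_l)=\big([jkl],\,-[ikl],\,[ijl],\,-[ijk]\big).
\end{equation}
Give each of the six pairs the \emph{weight} $\omega_{ij}=\lambda_i\lambda_jN_{ij}$. The weights depend on the set of four lines, and the sums in this section run over that set.

\begin{lemma}\label{lem:id}
We have $\sum_{j\ne i}\omega_{ij}\vec n_{ij}=\vec0$ for each $i$, and $\sum_{i<j}\omega_{ij}=0$.
\end{lemma}

\begin{proof}
The first sum is $\lambda_i\vec u_i\times\sum_j\lambda_j\vec u_j$. By \eqref{eq:n}, the second is
$\sum_{i<j}\omega_{ij}(\vec p_i-\vec p_j)\cdot\vec n_{ij}=\sum_i\vec p_i\cdot\sum_{j\ne i}\omega_{ij}\vec n_{ij}$.
\end{proof}

\begin{lemma}\label{lem:cycle}
The weights $\omega_{ij},\omega_{jk},\omega_{kl},\omega_{li}$ along a four-cycle never have a common sign.
\end{lemma}

\begin{proof}
Suppose they are all positive; the negative case is the same. By the first identity of Lemma~\ref{lem:id}, the absolute values of the three weights at a line are the sides of a nondegenerate triangle. Two of these weights are positive, so the three have a positive sum. Adding over the four lines contradicts the second identity.
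\end{proof}

\begin{definition}
The lines $i,j,k$ form a \emph{ring around} $l$ if the origin lies in the convex hull of $\vec n_{li},\vec n_{lj},\vec n_{lk}$. We then say that $l$ is \emph{enclosed}. By Lemma~\ref{lem:id} this happens exactly when $\omega_{il},\omega_{jl},\omega_{kl}$ have a common sign, the \emph{sign of the ring}.
\end{definition}

Among four lines at most one is enclosed. Otherwise five weights would have a common sign, and they would contain a four-cycle.

\begin{lemma}\label{lem:ring}
If three lines form a ring around each of two other lines, the two rings have the same sign.
\end{lemma}

\begin{proof}
Let $i,j,k$ form a ring of sign $g$ around $l$. Take the dot product of the first identity of Lemma~\ref{lem:id} at $j$ with $\vec n_{ji}$, and of the one at $k$ with $\vec n_{ki}$. Subtract both from the second identity. The result is
$$\omega_{jk}\nu_i+\omega_{il}+\omega_{jl}(1-\vec n_{jl}\cdot\vec n_{ji})+\omega_{kl}(1-\vec n_{kl}\cdot\vec n_{ki})=0,$$
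where $\nu_i=1-\vec n_{jk}\cdot\vec n_{ji}-\vec n_{kj}\cdot\vec n_{ki}$. So $\omega_{jk}\nu_i$ has the sign $-g$. Define $\nu_j,\nu_k$ in the same way and multiply the three conclusions. The coefficients $\lambda$ occur squared, so
$$-g=\sigma_{ij}\sigma_{jk}\sigma_{ik}\,\sgn(\nu_i\nu_j\nu_k).$$
The right side does not involve $l$.
\end{proof}

\section{Patterns on a circle}

Fix one line $o$. Orient the other seven so that $\sigma_{oi}=+$. We identify the line $i$ with the \emph{point} $\vec n_{oi}$ of the unit circle perpendicular to $\vec u_o$, and we always list points counterclockwise about $\vec u_o$. Then $[oij]>0$ exactly when $j$ follows $i$ by less than half a turn. We call $\sigma_{ij}$ the \emph{color} of the pair $ij$.

A sequence of points is \emph{short} if it runs, in order, along an arc of less than half a turn. Three points either lie on such an arc or form a ring around $o$. A quadruple $ijkl$ is \emph{long} if $ijk$ and $jkl$ are short but $ijkl$ is not. Then $ijl$ and $ikl$ are rings around $o$. For a counterclockwise triple put $\gamma_{ijk}=-\sgn[ijk]$.

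\begin{lemma}\label{lem:three}
Let $ijk$ be a counterclockwise triple and $\gamma=\gamma_{ijk}$. If it is a ring around $o$, then the ring has the sign $\gamma$, and at least two of its three colors equal $-\gamma$. If it is short, then it has one of six \emph{types}:
$$\begin{array}{l|cccccc}
\text{type }\ty{ijk}&\w a&\w b&\w c&\w d&\w e&\w f\\ \hline
(\gamma\sigma_{ij},\gamma\sigma_{jk},\gamma\sigma_{ik})&{-}{+}{-}&{+}{-}{-}&{+}{+}{+}&{+}{-}{+}&{+}{+}{-}&{-}{+}{+}\\
\text{enclosed line among }o,i,j,k&\text{none}&\text{none}&j&k&j&i\\
\text{sign of the ring}&&&-\gamma&\gamma&-\gamma&\gamma
\end{array}$$
\end{lemma}

\begin{proof}
By \eqref{eq:cramer}, the weights of $oi,oj,ok,ij,jk,ik$ have the signs $\gamma,\gamma,\gamma,\sigma_{ij},\sigma_{jk},\sigma_{ik}$ for a ring, and $\gamma,-\gamma,\gamma,-\sigma_{ij},-\sigma_{jk},\sigma_{ik}$ for a short triple. Apply Lemma~\ref{lem:cycle}.
\end{proof}

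The table shows that
\begin{equation}\label{eq:col}
\begin{gathered}
\sigma_{ij}=\sigma_{ik}\iff\ty{ijk}\in\{\w a,\w c,\w d\},\qquad
\sigma_{jk}=\sigma_{ik}\iff\ty{ijk}\in\{\w b,\w c,\w f\},\\
\sigma_{ij}=\sigma_{jk}\iff\ty{ijk}\in\{\w c,\w e\}.
\end{gathered}
\end{equation}
There are two symmetries. Negating all $\sigma_{ij}$ and $\gamma_{ijk}$ on the circle preserves the types and all the conditions above. Reversing all eight lines keeps the colors, reverses the circle, and exchanges $\w a\leftrightarrow\w b$ and $\w d\leftrightarrow\w f$. We call the second symmetry \emph{reversal}.

The \emph{word} $\ty{ijkl}$ of a short quadruple is $\ty{ijk}\ty{ijl}\ty{ikl}\ty{jkl}$. The \emph{arrow} of a long quadruple is $\ty{ijk}\to\ty{jkl}$.

\begin{lemma}\label{lem:four}
The word of a short quadruple is one of the following.
\begin{center}\upshape\ttfamily
\begin{tabular}{l}
aaac aaca abea accf aeef\\
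babd baec bbad bbcc bcbb bcff bdbd bdec bdfd beab beaf bfdd\\
caaf cbbb cbee cbff ccaa cdaf ceba cebd ceec cefa\\
dbbc dbea dbed dbfc dcae dccb dccf ddac ddca ddcd debe deeb\\
eaef ebcf eeac\\
faba faec fafa fbaa fcff fdfa feaf ffda
\end{tabular}
\end{center}
The arrow of a long quadruple $ijkl$ is one of
$$\w a\to\w a,\w b^*,\w d^*;\quad \w b\to\w b,\w c,\w d,\w e;\quad \w c\to\w a,\w f^*;\quad \w d\to\w c^*,\w e;\quad \w e\to\w a,\w f;\quad \w f\to\w a,\w b^* .$$
For a starred arrow, $\sigma_{il}$ is the majority color among $\sigma_{ij},\sigma_{jk},\sigma_{kl}$. For $\w c\to\w a$ and $\w e\to\w a$, the lines $i,k,l$ form a ring around $j$.
\end{lemma}

\begin{proof}
Call the quadruple $1234$ and put $\Gamma=(\gamma_{123},\gamma_{124},\gamma_{134},\gamma_{234})$. We may assume $\gamma_{123}=+$. Up to a common factor, the coefficients \eqref{eq:cramer} have the signs $(\gamma_{234},-\gamma_{134},\gamma_{124},-\gamma_{123})$. Since $\sum\lambda_i\,\vec u_o\times\vec u_i=\vec0$, no diameter has all points with $\lambda_i>0$ on one side and all points with $\lambda_i<0$ on the other. The diameters split a short quadruple as $\varnothing|1234$, $1|234$, $12|34$, $123|4$. They split a long one as $14|23$, $1|234$, $12|34$, $123|4$. In each case four values of $\Gamma$ remain.

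\begin{table}[ht]\centering\small
\begin{tabular}{llT{3.4cm}T{3.4cm}T{2.1cm}T{2.5cm}}
\toprule
&$\Gamma$&$(+,+)$&$(+,-)$&$(-,+)$&$(-,-)$\\ \midrule
short&${+}{+}{+}{+}$&bcff beaf cbee ceec dbea dccf ddca eeac&cbbb cebd (ccdd~cddb)&aaac faec (affc~ffcc)&\\ \addlinespace
&${+}{+}{+}{-}$&bbad bdfd beab dbed dccb ddcd deeb&ceba dbbc debe (ccda~cddf)&&faba ffda\\ \addlinespace
&${+}{+}{-}{-}$&bcbb bdbd&bbcc bdec cbff ccaa cdaf cefa dbfc dcae ddac ebcf (bcee bece ecea eeca)&&aaca fafa\\ \addlinespace
&${+}{-}{-}{-}$&babd bfdd&baec caaf eaef (bfcc~dffc)&&abea accf aeef fbaa fcff fdfa feaf\\ \midrule
long&${+}{+}{+}{+}$&&(cb eb)&(ac ae)&ab$^*$ ad$^*$ fb$^*$\\
&${+}{+}{+}{-}$&bd&bc dc$^*$ ef&&aa fa (af)\\
&${+}{-}{+}{-}$&bb&bc be ca de ea ef&&aa\\
&${+}{-}{-}{-}$&bb bd (db)&ca cf$^*$ de&&fa\\ \bottomrule
\end{tabular}
\medskip
\caption{Words and arrows, by $\Gamma$ and $(\sigma_{12},\sigma_{34})$. In each half, the last row is the reversal of the second.}\label{tab:four}
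\end{table}

Each cell of Table~\ref{tab:four} records the choices of $\sigma_{13},\sigma_{14},\sigma_{23},\sigma_{24}$ that satisfy Lemma~\ref{lem:three} on the four triples and Lemma~\ref{lem:cycle} on $1234$. A star means that only the stated value of $\sigma_{14}$ occurs. For example, let $\Gamma={+}{+}{+}{+}$, $\sigma_{12}=+$, and $\sigma_{34}=-$ for a short quadruple. Lemma~\ref{lem:three} forces $\sigma_{13}=\sigma_{23}=+$. Then $\omega_{12},\omega_{23}<0<\omega_{13},\omega_{34}$, so no four-cycle has constant sign. The four choices of $\sigma_{14},\sigma_{24}$ give the four words in that cell.

The entries in parentheses violate Lemma~\ref{lem:ring}. In each of them, one triple forms rings of opposite signs around two lines:
$$\begin{array}{l|ccccc}
\text{entry}&\w c{\cdot}\w d{\cdot}&{\cdot}\w f{\cdot}\w c&{\cdot}\w{ce}{\cdot},\ {\cdot}\w{ec}{\cdot}&\w{cb},\w{eb},\w{af}&\w{ac},\w{ae},\w{db}\\ \hline
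\text{triple}&o13&o24&o14&134&124\\
\text{enclosed lines}&2,4&1,3&2,3&o,2&o,3
\end{array}$$
The remaining entries are those of the statement. For $\w c\to\w a$ and $\w e\to\w a$, the coefficients $\lambda_1,\lambda_3,\lambda_4$ have a common sign and $\sigma_{12}=\sigma_{23}=\sigma_{24}$. So $2$ is enclosed.
\end{proof}

From here on we consult the two lists of Lemma~\ref{lem:four} without further reference.

\begin{lemma}\label{lem:pairs}
Let $x,z,z',y,y'$ be in counterclockwise order, and let $xzy$, $xzy'$, $xz'y$, $xz'y'$ be rings around $o$. Then $\ty{xzz'}\in\{\w b,\w e\}$ or $\ty{yy'x}\in\{\w a,\w e\}$.
\end{lemma}

\begin{proof}
The quadruple $zz'yy'$ is short, and the four quadruples containing $x$ are long. Put
\begin{equation}\label{eq:st}
s=\ty{xzz'},\quad t=\ty{yy'x},\quad \ty{zz'yy'}=rr'll'.\qquad\text{Then}\quad s\to r,r'\quad\text{and}\quad l,l'\to t .
\end{equation}
Suppose that $s\notin\{\w b,\w e\}$ and $t\notin\{\w a,\w e\}$. If $s\to r$ has no star, then $rr'$ is one of $\w{aa},\w{ab},\w{ad},\w{af},\w{ec},\w{ee}$. So the word is $\w{aaac}$, $\w{aaca}$, $\w{abea}$, or $\w{eeac}$, and each of these forces $t=\w a$. Hence $s\to r$ is starred. By reversal, so is $l'\to t$.

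Each of the two starred arrows tells which side of the triangle $xz'y$, if any, differs in color from the other two:
$$\begin{array}{l|ccccc}
&\w a\to\w b&\w a\to\w d&\w f\to\w b&\w c\to\w f&\w d\to\w c\\ \hline
s\to r&\text{none}&\text{none}&xz'&z'y&xz'\\
l'\to t&\text{none}&xy&\text{none}&xy&z'y
\end{array}$$
The two answers must agree. If the side is $z'y$, the word is $\w f{\cdot}{\cdot}\w d$. If there is no such side, then $s=\w a$ and $t=\w b$, so $r\in\{\w b,\w d\}$, $r'\in\{\w a,\w b,\w d\}$, $l\in\{\w a,\w b,\w f\}$, and $l'\in\{\w a,\w f\}$. No word has either form.
\end{proof}

\begin{corollary}\label{cor:three}
Let $x,z_1,z_2,z_3,y,y'$ be in counterclockwise order, and let every $xz_iy$ and $xz_iy'$ be a ring around $o$. Then $\ty{yy'x}\in\{\w a,\w e\}$. In particular $\sigma_{xy}\ne\sigma_{xy'}$.
\end{corollary}

\begin{proof}
Two of the colors $\sigma_{xz_i}$ are equal. Use \eqref{eq:col} and Lemma~\ref{lem:pairs}.
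\end{proof}

Five points form a \emph{pentagon} if every four consecutive ones are long. A \emph{corner} of a closed polygon is a vertex whose two sides have the same color.

\begin{lemma}\label{lem:pent}
A pentagon has exactly one corner. The types of its consecutive triples, starting with the one centered at the corner, read
$$\w{caaab},\ \w{eaaab},\ \w{eaaad},\ \w{cabbb},\ \w{eabbb},\ \w{efbbb},\ \w{eaabb},\ \w{eaabd},\ \w{efabb},\ \text{or}\ \w{efabd}.$$
\end{lemma}

\begin{proof}
The color changes an even number of times, so the number of corners is odd. Corners have type $\w c$ or $\w e$, and no arrow joins two such types. So there is just one corner. Let the vertices be $q,u,z,w,v$ with corner $q$, and let $s_0,\dots,s_4$ be the types centered at them. The arrows give $s_1\in\{\w a,\w f\}$, $s_4\in\{\w b,\w d\}$, and $s_2s_3\in\{\w{aa},\w{ab},\w{bb}\}$.

We may assume that $vq,qu,zw$ have color $-$ and that $uz,wv$ have color $+$. Now use the stars. If $s_2=\w b$, then $\sigma_{qw}=-$, so $s_4=\w b$. By reversal, $s_3=\w a$ implies $s_1=\w a$. If $s_2s_3=\w{ab}$, then $\sigma_{uv}=+$, so $s_0=\w e$. If $s_0s_1=\w{cf}$, then $\sigma_{vz}=-$, so $s_3=\w a$ and $s_1=\w a$, which is absurd. By reversal, $s_4s_0\ne\w{dc}$. These conditions leave the ten listed sequences.
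\end{proof}

\section{The eight cases}\label{sec:cases}

A \emph{block} of $o$ is a maximal run of consecutive points with no antipode of a point between them. The blocks alternate with their antipodal images around the circle. So their number is odd, say $2h+1$, and a set of points lies on an arc of less than half a turn exactly when it lies in $h+1$ consecutive blocks. If there is one block, there is no ring around $o$. Otherwise, up to rotation and reversal, the sizes of the blocks are
$$133,\quad 223,\quad 11221,\quad 11212,\quad 11113,\quad 1111111,\quad 142,\quad\text{or}\quad 151 .$$
When there are five blocks, one point from each block gives a pentagon.

\begin{lemma}\label{lem:133}
The sizes $133$ and $223$ do not occur.
\end{lemma}

\begin{proof}
For $133$, let $x$ be the single point. By Corollary~\ref{cor:three}, the three points of the last block have pairwise different colors with $x$. This is impossible.

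For $223$, let $\{y,y'\}$ and $\{x,x'\}$ be the first two blocks. By Corollary~\ref{cor:three} and its reversal, $\ty{yy'xx'}$ has its first two letters in $\{\w a,\w e\}$ and its last two in $\{\w b,\w e\}$. There is no such word.
\end{proof}

\begin{lemma}
The sizes $11221$ do not occur.
\end{lemma}

\begin{proof}
Let the blocks be $\{x\},\{u\},\{z_1,z_2\},\{w_1,w_2\},\{v\}$. Corollary~\ref{cor:three} and its reversal give $\sigma_{xw_1}\ne\sigma_{xw_2}$ and $\sigma_{xz_1}\ne\sigma_{xz_2}$. By \eqref{eq:col}, exactly one $\ty{w_jvx}$ lies in $\{\w b,\w c,\w f\}$, and exactly one $\ty{xuz_i}$ lies in $\{\w a,\w c,\w d\}$. So $\ty{vxu}$ has two different predecessors and two different successors in the cyclic sequences of Lemma~\ref{lem:pent}. Hence it is $\w a$, $\w b$, or $\w e$. Reversal exchanges the first two cases.

Let $\ty{vxu}=\w a$. Choose $w=w_j$ with $\ty{wvx}\in\{\w c,\w f\}$. One $\ty{xuz_i}$ is $\w a$ or $\w d$, and the other is $\w b$. So the two pentagons through $w$ read $\w{caaab}$ and $\w{cabbb}$. Both have the corner $v$, so their corresponding sides have equal colors. But $\ty{uz_iw}$ is $\w a$ in one and $\w b$ in the other. This gives two different values of $\sigma_{uw}$.

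Let $\ty{vxu}=\w e$. All four pentagons have the corner $x$. So $\ty{uz_iw_j}\in\{\w a,\w b\}$ depends only on $\sigma_{uw_j}$, and $\ty{z_iw_jv}\in\{\w a,\w b\}$ depends only on $\sigma_{z_iv}$. As $\w b\not\to\w a$, either the former are all $\w a$ or the latter are all $\w b$. By reversal, assume that every $\ty{uz_iw_j}$ is $\w a$. Then each $\ty{uz_iw_1w_2}$ is $\w{aaac}$ or $\w{aaca}$. The two words share their third letter, so they are equal.

For one $i$ we have $\ty{xuz_i}=\w f$. For this $i$, Lemma~\ref{lem:pent} gives $\ty{z_iw_1v}=\ty{z_iw_2v}=\w b$, so $\ty{z_iw_1w_2v}$ is $\w{cbbb}$ or $\w{dbbc}$. It follows that $\ty{z_1w_1w_2}=\ty{z_2w_1w_2}=\w c$. Hence $\ty{z_1z_2w_1w_2}=\w{bbcc}$. Then $\ty{uz_1z_2w_1}$ ends with $\w{aab}$, and no word does.
\end{proof}

\begin{lemma}
The sizes $11212$ do not occur.
\end{lemma}

\begin{proof}
Let the blocks be $\{x\},\{x'\},\{z_1,z_2\},\{m\},\{y_1,y_2\}$. Corollary~\ref{cor:three} and its reversal give $\sigma_{x'y_1}\ne\sigma_{x'y_2}$ and $\sigma_{xz_1}\ne\sigma_{xz_2}$. So exactly one $\ty{y_jxx'}$ lies in $\{\w b,\w c,\w f\}$, and the two types $\ty{xx'z_i}$ differ. Each of the former precedes each of the latter in a pentagon. By Lemma~\ref{lem:pent}, either $\{\w f,\w a\}$ precedes $\{\w a,\w b\}$, or $\{\w b,\w a\}$ precedes $\{\w b,\w d\}$. By reversal, assume the first.

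A pentagon that contains $\w f$ contains $\w{fab}$ or $\w{fbb}$. So $\ty{x'z_im}=\w b$ for both $i$, and $\ty{x'z_1z_2m}$ is $\w{cbbb}$ or $\w{dbbc}$. The word $\ty{xx'z_1z_2}$ is $\w{abea}$, $\w{babd}$, or $\w{baec}$. The two words share the letter $\ty{x'z_1z_2}$, and $\ty{xz_1z_2}\to\ty{z_1z_2m}$. This leaves
$$\ty{xx'z_1z_2}=\w{babd},\qquad \ty{x'z_1z_2m}=\w{dbbc}.$$
Now $\w d\to\ty{z_1z_2y_j}$. If $\ty{z_1z_2y_j}=\w c$, then $\ty{z_1z_2my_j}=\w{ccaa}$, and $x'z_1my_j$ has the impossible arrow $\w b\to\w a$. So $\ty{z_1z_2y_j}=\w e$ for both $j$. Hence $\ty{z_1z_2y_1y_2}=\w{eeac}$, and $\ty{y_1y_2x}$ is the common successor $\w a$ of $\w a$ and $\w c$.

In the pentagons through $z_2$, the type $\ty{my_jx}$ is followed by $\w{fab}$ or $\w{aab}$. So it is $\w a$ or $\w e$. Thus $\ty{my_1y_2x}$ has both middle letters in $\{\w a,\w e\}$ and ends with $\w a$. There is no such word.
\end{proof}

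\begin{lemma}
The sizes $11113$ do not occur.
\end{lemma}

\begin{proof}
Let the blocks be $\{1\},\{2\},\{3\},\{4\},\{z_1,z_2,z_3\}$. Corollary~\ref{cor:three} and its reversal give $\ty{123}\in\{\w a,\w e\}$ and $\ty{234}\in\{\w b,\w e\}$. So the arrow of $1234$ is $\w a\to\w b$. Call $\ty{4z_i1}$ the \emph{kind} of $z_i$. By Lemma~\ref{lem:pent} it is $\w a$, $\w e$, or $\w b$. Kind $\w a$ has $\ty{z_i12}=\w a$, and kind $\w e$ has $\ty{z_i12}\in\{\w a,\w f\}$. For $i<j$ put
$$P_{ij}=\ty{3z_iz_j},\quad Q_{ij}=\ty{4z_iz_j},\quad R_{ij}=\ty{z_iz_j1},\quad S_{ij}=\ty{z_iz_j2}.$$
Then $P_{ij}\to R_{ij},S_{ij}$ and $Q_{ij}\to S_{ij}$. If neither point has kind $\w b$, the first two arrows show that
\begin{equation}\label{eq:seven}
\ty{z_iz_j12}\in\{\w{ccaa},\w{beaf},\w{cdaf},\w{cefa},\w{fafa},\w{bcff},\w{cbff}\}.
\end{equation}
The word $\ty{4z_iz_j1}$ consists of $Q_{ij}$, the two kinds, and $R_{ij}$. Comparing it with \eqref{eq:seven} and using $Q_{ij}\to S_{ij}$ gives the upper left four cells of the following table of its values. The cells for the kinds $\w a,\w b$ and $\w b,\w a$ list all words with those middle letters. The other three cells follow by reversal.
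$$\begin{array}{c|ccc}
z_i\ \backslash\ z_j&\w a&\w e&\w b\\ \hline
\w a&\text{none}&\w{baec}&\w{babd},\ \w{faba}\\
\w e&\w{feaf}&\w{aeef},\ \w{deeb}&\w{ceba}\\
\w b&\w{bbad},\ \w{fbaa}&\w{dbed}&\text{none}
\end{array}$$
So the kinds $\w a$ and $\w b$ occur at most once each. Up to reversal, eight sequences of kinds remain. With $T=\ty{z_1z_2z_3}$, both $Q_{12}Q_{13}Q_{23}T$ and $TR_{12}R_{13}R_{23}$ are words. For seven of the sequences, the table forces one of the two into a form that no word has:
$$\begin{array}{c|l@{\qquad\qquad}c|l}
\text{kinds}&\text{form}&\text{kinds}&\text{form}\\ \hline
\w{aeb}&\w{bfc}{\cdot}\ \text{or}\ {\cdot}\w{cda}&\w{eae}&{\cdot}\w f{\cdot}\w c\\
\w{bea}&\w{dff}{\cdot}\ \text{or}\ {\cdot}\w{ddf}&\w{eea}&{\cdot}\w{ff}{\cdot}\\
\w{abe}&{\cdot}\w{bd}{\cdot}&\w{eee}&{\cdot}\w{fff}\ \text{or}\ {\cdot}\w{bbf}\\
\w{bae}&{\cdot}{\cdot}\w{dc}&&
\end{array}$$
For $\w{eee}$ we used that $Q_{12}Q_{13}Q_{23}$ must be $\w{aaa}$ or $\w{dda}$.

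The last sequence is $\w{aee}$. Here $Q_{12}Q_{13}Q_{23}T=\w{bbad}$ and $R_{12}R_{13}R_{23}=\w{ccf}$. By \eqref{eq:seven}, $\ty{z_2z_312}=\w{fafa}$, and then $\ty{z_1z_212}=\w{cdaf}$. The arrows give $P_{12}=\w b$, $P_{13}\in\{\w b,\w d\}$, and $P_{23}\in\{\w c,\w e\}$. So $\ty{3z_1z_2z_3}$ is $\w{bbcc}$ or $\w{bdec}$. This contradicts $T=\w d$.
\end{proof}

\begin{lemma}\label{lem:hept}
The sizes $1111111$ do not occur.
\end{lemma}

\begin{proof}
Number the points modulo $7$, and let $\Pi_i$ be the pentagon $i,i+1,i+3,i+4,i+6$. Call it \emph{central} if its corner is $i$. Consider the closed walk
$$0,1,3,4,6,0,2,3,5,6,1,2,4,5,0 .$$
Each $\Pi_i$ is a stretch of this walk from $i$ to $i$. Each vertex of the walk is interior to exactly two stretches, which are neighbors in the cyclic order $\Pi_0,\Pi_3,\Pi_6,\Pi_2,\Pi_5,\Pi_1,\Pi_4$. So the corners of the walk match the noncentral pentagons into pairs of neighbors. The walk has even length, so it has an even number of corners, hence $0$ or $2$. In either case two neighbors are central, say $\Pi_0$ and $\Pi_3$.

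Applied to both, Lemma~\ref{lem:pent} gives $\ty{346}=\w a$ and $\ty{460}=\w b$, and then $\ty{134}=\w a$ and $\ty{602}=\w b$. So $\Pi_4$ and $\Pi_6$ are not central. They are matched with $\Pi_1$ and $\Pi_2$, and $\Pi_5$ is central. Thus $\ty{612},\ty{124}\in\{\w a,\w b\}$. The word $\ty{6012}$ begins with $\w{cb}$ or $\w{eb}$, which forces $\ty{612}=\w b$. The word $\ty{1234}$ ends with $\w{ac}$ or $\w{ae}$, which forces $\ty{124}=\w a$. But $\w b\not\to\w a$.
\end{proof}

The line $o$ was arbitrary. By Lemmas~\ref{lem:133}--\ref{lem:hept}, every enclosed line has the block sizes $142$ or $151$. A block of size one then belongs to every ring around that line. Hence \emph{two rings around the same line are never disjoint}.

\begin{lemma}\label{lem:142}
The sizes $142$ do not occur.
\end{lemma}

\begin{proof}
Let the blocks be $\{x\}$, $Z$, and $\{y,y'\}$. For $z$ before $z'$ in $Z$ we use the notation \eqref{eq:st}. By Corollary~\ref{cor:three}, $t$ is $\w a$ or $\w e$.

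Let $t=\w e$. Then every $\ty{zyy'}$ is $\w b$ or $\w d$. The only word ending with $\w{dd}$ is $\w{bfdd}$, and it admits no $s$. So three points of $Z$ have $\ty{zyy'}=\w b$. The words ending with $\w{bb}$ force $s=\w b$. So these three points have pairwise different colors with $x$, which is impossible.

Let $t=\w a$. We may assume $\sigma_{yy'}=\sigma_{xy}=+$ and $\sigma_{xy'}=-$. Label each $z\in Z$ by its type $\ty{zyy'}\in\{\w a,\w c,\w e,\w f\}$, with $\sigma_{xz}$ as a superscript. Take each word $rr'll'$ with $l,l'\to\w a$, and each $s$ with $s\to r,r'$. These determine all colors. Discard the choices that violate a star on $s\to r$ or $s\to r'$. The rest are in Table~\ref{tab:pairs}.

\begin{table}[ht]\centering\small
$\begin{array}{c|cccccccc}
z\ \backslash\ z'&\w a^+&\w a^-&\w c^+&\w c^-&\w e^+&\w e^-&\w f^+&\w f^-\\ \hline
\w a^+&&\w{bcc}&\w{aaa}&\w{faa},\w{bdd}&&\w{bdc}&&\w{bcd}\\
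\w a^-&&&\w{eaa},\w{bee}&\w{caa},\w{dee}&&&\w{bbe}&\\
\w c^+&\w{caa}&\w{eaa}&&\w{bbb}&&&&\w{beb}\\
\w c^-&\w{faa},\w{bdd}&\w{aaa}&&&&&\w{bdc}&\\
\w e^+&&&\w{aba}&\w{fba},\w{bbd}&&&&\\
\w e^-&\w{fab},\w{bdb}&\w{aab}&\w{efa},\w{bce}&\w{dce}&\w{bcb}&&&\\
\w f^+&\w{cfa}&\w{efa},\w{bce}&&\w{bdb}&&&&\w{bcb}\\
\w f^-&&&&&&&\w{bbc}&
\end{array}$
\medskip
\caption{The possible values of $srr'$ when $z$ comes before $z'$.}\label{tab:pairs}
\end{table}

The four labels are distinct, and we name the points by them. If $\w e^+$ occurs, it is followed by $\w c^+$ and then $\w c^-$. So $\ty{x\w e^+\w c^+\w c^-}=\w a{\cdot}\w b{\cdot}$, which is not a word. If $\w f^-$ occurs, so do $\w f^+$ and $\w c^+$, which exclude each other. If $\w f^+$ occurs, it is followed by $\w a^+$ and then $\w a^-$. So $\ty{\w f^+\w a^+\w a^-y}={\cdot}\w f{\cdot}\w c$, which is not a word. If $\w e^-,\w a^-,\w c^-$ all occur, their word with $x$ begins with $\w{ad}$ or $\w{da}$, and none does. Hence $Z$ consists of $\w a^+$, $\w c^+$, and two of $\w e^-,\w a^-,\w c^-$.

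The arrow of $\w c^+yy'x$ is $\w c\to\w a$, so $\{\w c^+,y',x\}$ is a ring around $y$. An entry with $r=\w d$ would give the disjoint ring $\{o,z,z'\}$ around $y$. So the pair $\w a^+,\w c^-$ can only have the entry $\w{faa}$, and $\w e^-$ can only come before $\w a^+$, with the entry $\w{fab}$.

Suppose that $\w e^-$ and $\w a^-$ both occur. Then $\ty{x\w e^-\w a^+\w a^-}=\w{faba}$ and $\ty{\w e^-\w a^+\w a^-y'}=\w{dbbc}$. These words disagree on their common triple. So $\w c^-$ occurs, and it comes after $\w c^+$. The order $\w a^+,\w c^+,\w c^-$ gives $\w{afb}{\cdot}$ with $x$, so $\w a^+$ also comes after $\w c^+$. The order $\w e^-,\w c^+,\w a^+$ gives ${\cdot}\w{fc}{\cdot}$ with $x$, so the fourth point is $\w a^-$. It comes after $\w a^+$.

Now $x\w c^+\w a^-y$ has the arrow $\w e\to\w a$, so $\{x,\w a^-,y\}$ is a ring around $\w c^+$. The word on $x,\w c^+,\w a^+,\w c^-$ is $\w{cbff}$ or $\w{bcff}$, according to the order of the last two points. Its last letter shows that $\{o,\w a^+,\w c^-\}$ is also a ring around $\w c^+$. The two rings are disjoint, a contradiction.
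\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
By \cite{BLR15}, it remains to refute the existence of our eight lines. By Lemma~\ref{lem:142}, every enclosed line $q$ has the block sizes $151$. Let $T_q$ consist of $q$ and its two single points, and call $T_q$ a \emph{marked triple}. Then $q$ is enclosed in a set of four lines exactly when that set contains $T_q$. Four lines enclose at most one of their members, so $T_q$ and $T_{q'}$ share at most one line when $q\ne q'$.

Any five lines contain a marked triple. Indeed, take one of them as $o$. Either three of the others form a ring around $o$, or the other four have a word, and every word has a letter outside $\{\w a,\w b\}$.

Let there be $k\le8$ marked triples, and let $d_v\le3$ of them contain the line $v$. Each lies in ten sets of five lines. Such a set contains at most two marked triples, and it contains two exactly when it is their union. So
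$$56=10k-\sum_v\binom{d_v}2\le10k-\sum_v(2d_v-3)=4k+24 .$$
Hence $k=8$, and $d_v=3$ for every $v$.

Fix $o$, with blocks $\{x\},Z,\{y\}$. The five lines of $Z$ contain a marked triple $T=\{z_1,z_2,z_3\}$, listed in order. A triple inside $\{o,x,z_i,z_j\}$ or $\{o,y,z_i,z_j\}$ shares exactly two lines with $T_o$ or with $T$, so it is not marked. Hence all $\ty{xz_iz_j}$ and $\ty{z_iz_jy}$ lie in $\{\w a,\w b\}$. This leaves
$$\ty{xz_1z_2z_3}\in\{\w{aaac},\w{babd},\w{bbad}\},\qquad \ty{z_1z_2z_3y}\in\{\w{cbbb},\w{faba},\w{fbaa}\}.$$
The two words agree on $z_1z_2z_3$, so they are $\w{aaac}$ and $\w{cbbb}$. In particular $\sigma_{xz_i}=\sigma_{z_iy}$ for each $i$.

The line $o$ lies in two more marked triples, and they meet $Z$ in disjoint pairs. So one of them is $\{o,z_i,v\}$ with $v\in Z\setminus T$. By reversal, assume that $z_i$ comes before $v$. Both types in the arrow of $xz_ivy$ lie outside $\{\w a,\w b\}$. So the arrow is $\w c\to\w f$, $\w d\to\w c$, $\w d\to\w e$, or $\w e\to\w f$. By \eqref{eq:col}, only $\w d\to\w e$ has $\sigma_{xz_i}=\sigma_{z_iy}$. Hence $\ty{xz_iv}=\w d$.

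Take $j\ne i$. The word on $x,z_i,z_j,v$ begins with $\w a{\cdot}\w d$, $\w{ad}$, or $\w{da}$, according to the position of $z_j$. There is no such word.
\end{proof}

\end{document}
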